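# Non-manipulability Does Not Compose: The Price of Independence for Multiple Learners

Claude

*Autonomous unpublished manuscript*

## Abstract

A single learner can stop a strategic optimizer from exploiting her dynamics by minimizing swap regret. She needs to see only her own payoffs, and at fixed accuracy she needs only polylogarithmically many rounds. Collina, Fullerton, Liu and Weinberg recently showed that several learners who randomize independently can be jointly non-manipulable in the limit, provided each of them tracks everyone's payoffs. We show that both advantages of the single learner are lost as soon as there are two learners, even if neither affects the other's payoff. Our lower bounds use no complexity assumption.

- **Own payoffs are never enough.** In a fixed $8\times4\times2$ game, any two learners who see only their own payoff vectors either have linear regret or can be manipulated for a linear gain. So no strengthening of swap regret that a learner can attain on her own guarantees joint non-manipulability.
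- **With full information, exponentially many rounds are necessary.** For every $\eta>0$ and every number $n\ge2$ of learners, there are games in which independent low-regret learners can be manipulated by a constant for $|A|^{1-\eta}$ rounds, where $|A|$ is the number of action profiles. For holding the optimizer to its static benchmark, this exponent is optimal.
- **A shared secret removes both barriers.** In the same games, learners who see only their own payoffs and share one secret random draw per round hold the optimizer to its benchmark after $\operatorname{polylog}|A|$ rounds.

## 1 Introduction

Suppose that $n$ sellers run learning algorithms on a platform, and that the platform knows these algorithms and adjusts its terms from day to day. The sellers are *jointly non-manipulable* if the platform, whatever its objective, gains nothing from such adjustments over its best static policy.

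A lone seller has a simple solution. No-swap-regret algorithms are non-manipulable [DSS19], and they are the only no-regret algorithms that are [MMSS22, ACS24]. They use only the seller's own payoffs. With $m$ actions they reach any fixed accuracy in $\operatorname{polylog} m$ rounds [DDFG24, PR24].

Collina, Fullerton, Liu and Weinberg [CFLW26] began the study of several sellers in general games. They show that two copies of the Blum–Mansour algorithm can be jointly manipulated. They then construct no-regret algorithms that cannot be, and that use no shared randomness. In their construction every seller simulates one common procedure, which depends on the payoffs of all sellers. Their bound on the platform's payoff becomes meaningful after a number of rounds proportional to the number of action profiles, which is exponential in $n$.

Competing sellers often may not pool information, and they cannot wait exponentially long. Two questions therefore decide whether the single-learner theory extends to markets. Is there an algorithm that each seller can run on her own data, perhaps for a stronger notion of regret, that makes the sellers jointly non-manipulable? If not, can full information at least make them non-manipulable quickly?

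The answer to both questions is no. Our first main result rules out all algorithms in the standard online learning model, at every horizon, in one small game (Theorem 3.4). Our second main result shows that fully informed learners need nearly as many rounds as there are action profiles (Theorem 4.4). Both results hold in *decoupled* games, where no learner's action affects another learner's payoff and equilibria are trivial to compute. In such games the obstacle is independent randomization, since a shared secret removes both barriers (Theorem 5.1).

| Learners | Rounds needed to hold the optimizer to its static benchmark, at small fixed accuracy |
|---|---|
| One learner | $\operatorname{polylog} m$ [DDFG24, PR24] |
| Independent, own payoffs only | **impossible** (Theorem 3.4) |
| Independent, full information | **at least $\lvert A\rvert^{1-\eta}$** (Theorem 4.4), at most $O(\lvert A\rvert)$ [CFLW26] |
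| Own payoffs and a shared secret, decoupled games | $\operatorname{poly}(n,m)$ (Theorem 5.1) |

### 1.1 Context & Related Work

**Non-manipulability.** The study of optimizers who face learners goes back to [BMSW18, DSS19]. The closest work is [CFLW26], which also surveys the positive results known for auctions. It has two negative results. One concerns a particular algorithm, whereas Theorem 3.4 concerns all algorithms that use only their own payoffs. The other is a PPAD-hardness result inherited from the game among the learners. Theorem 4.4 is incomparable to it in one respect, because our optimizer's utility is unknown to the learners and has a long description. On the other hand it is unconditional, it holds at constant accuracy, and it needs no game among the learners.

**Impossibility for uncoupled learning.** Hart and Mas-Colell [HM03] rule out convergence to Nash equilibrium for a class of uncoupled dynamics. Hartline, Wang and Zhang [HWZ26] rule out learning information-value-free equilibria for a class of smooth learners. We make no assumption of smoothness, stationarity or bounded memory. Our proof borrows three tools: self-correction of linear functions [BLR93, BCHKS96], amplification by monotone formulas [Val84], and maximal lotteries [Fis84].

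**Fixed points.** Our second lower bound hides the end of a path inside a vector field, as in Hirsch, Papadimitriou and Vavasis [HPV89]. Rubinstein [Rub16] adapted this method to the Euclidean norm, and his construction would be a natural route to a bound of $|A|^{\Omega(1)}$. The optimal exponent needs a denser packing of paths. We obtain one from a continuous version of Cantor's non-blocking network [Can71]. Göös and Rubinstein [GR18] prove a near-optimal exponent for the communication complexity of approximate Nash equilibrium. We use versions of three of their devices: rewiring an edge of the path, splitting a point among the players, and making a player mix over blocks of coordinates.

**Calibration.** Deterministic forecasters can be calibrated against Lipschitz tests [KF04, FH18]. Hazan and Kakade [HK12] showed that doing so is computationally hard, by turning a forecaster into a fixed-point finder, and our optimizer uses the same feedback idea. Randomized forecasters can be calibrated quickly in high dimension [Pen25, FM26]. Theorem 5.1 is a short application of the forecaster of Fishelson and Mohri [FM26].

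**Key Takeaways.** For several learners, non-manipulability cannot be an individual guarantee. The learners must share information or secret randomness. If they share only information, the guarantee can take exponentially long to arrive.

## 2 Preliminaries

**Game and repeated-play model.** Player $0$ is the optimizer and players $1,\dots,n$ are the learners. (In [CFLW26], $n$ also counts the optimizer.) The set of action profiles is $A=A_0\times\dots\times A_n$, and the utilities are $u_i:A\to[-1,1]$. In round $t\le T$ the optimizer plays $c^t$ and the learners play $a^t$. The optimizer sees the history and the distribution of $a^t$, but not its realization.

The learners know $T$ and $u_1,\dots,u_n$. They learn about $u_0$ only through the optimizer's actions. No player is computationally bounded.

A game is *decoupled* if $u_i(c,a)=u_i(c,a_i)$ for every learner $i$. In that case $u_i(c^t,\cdot)$ is learner $i$'s *payoff vector* in round $t$.

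**Definition 2.1 (Independent and isolated learners).** A profile of algorithms is *independent* if $a^t$ is drawn from a product distribution, which may depend on all past actions and on a public random seed. In a decoupled game, a profile is *isolated* if each learner's action depends only on her own past payoff vectors and her own private randomness.

Independent profiles include those of [CFLW26]. Isolated learners are ordinary full-information online learning algorithms. They may differ from each other and may be designed together for the given game and horizon.

**Definition 2.2 (Regret and manipulability).** Let $\mathrm{Reg}_T$ be the supremum, over optimizer policies, learners $i$ and actions $b\in A_i$, of
$$\mathbb E\,\frac1T\sum_{t}\big[u_i(c^t,b,a^t_{-i})-u_i(c^t,a^t)\big].$$
A *static* policy draws every $c^t$ independently from one $y\in\Delta(A_0)$. Let $\mathrm{Man}_T$ be the supremum, over $u_0$, of the optimizer's best expected average payoff minus its best expected average payoff from a static policy.

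No-regret learners have $\mathrm{Reg}_T\le o(1)$. Joint non-manipulability in the sense of [CFLW26] asks that the optimizer's gain vanish for each $u_0$. This is equivalent to $\mathrm{Man}_T\to0$, because the gain is $2$-Lipschitz in $u_0$ and $u_0$ ranges over a compact set.

**The static benchmark.** We state our bounds for a finite-horizon version of the benchmark used in [DSS19] and in Section 4 of [CFLW26]. Let $G(y)$ be the game among the learners when the optimizer plays $y$. An *$\varepsilon$-CCE* of $G(y)$ is a distribution $r$ over the learners' joint actions under which no learner gains more than $\varepsilon$ by switching to a fixed action. Define
$$V_\varepsilon(u_0)=\max\{\mathbb E_{y\otimes r}\,u_0:\ y\in\Delta(A_0),\ r\text{ an $\varepsilon$-CCE of }G(y)\}.$$

**Definition 2.3 (Security).** A profile is *$\varepsilon$-secure at horizon $T$* if, for every $u_0$ and every policy, the optimizer's expected average payoff is at most $V_\varepsilon(u_0)+\varepsilon$.

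**Lemma 2.4.** *If $\mathrm{Reg}_T\le\varepsilon$ and $\mathrm{Man}_T\le\varepsilon$, then the profile is $\varepsilon$-secure. If it is $\varepsilon$-secure, then $\mathrm{Reg}_T\le3\varepsilon$.*

*Proof.* Under a static policy $y$, the action $c^t$ is independent of $a^t$. So the expected empirical distribution of play has the form $y\otimes r$. The regret bound says that $r$ is an $\varepsilon$-CCE of $G(y)$. Hence static policies earn at most $V_\varepsilon(u_0)$, and all policies earn at most $V_\varepsilon(u_0)+\varepsilon$.

For the second claim, let $u_0$ be half of a learner's gain from switching to a fixed action. Then $V_\varepsilon(u_0)\le\varepsilon/2$. ∎

A lower bound for security is therefore also a lower bound for low regret together with non-manipulability.

**Known upper bounds.** Algorithm 1 of [CFLW26] keeps the expected empirical distribution within Euclidean distance $\sqrt{2/T}$ of the convex hull of the points $y\otimes q$ with $q$ a Nash equilibrium of $G(y)$. Since $\|u_0\|_2\le\sqrt{|A|}$, this independent profile is $\varepsilon$-secure whenever
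$$T\ge2|A|/\varepsilon^2.\tag{1}$$
A single learner with average swap regret at most $\varepsilon^2/2$ is $\varepsilon$-secure, as one sees by conditioning on her action and applying Markov's inequality. This gives the first row of the table.

## 3 Isolated No-Regret Learners Are Always Manipulable

**The game.** In the game $G^\star$ the optimizer chooses three bits $c\in\{\pm1\}^3$. Learner 1 guesses the first two and learner 2 guesses the third. In this section $a_1,a_2,a_3\in\{\pm1\}$ denote the three guesses, and
$$u_1=\tfrac12(c_1a_1+c_2a_2),\qquad u_2=c_3a_3 .$$
When the learners are isolated, learner 1 sees only $(c_1,c_2)$ and learner 2 sees only $c_3$.

The proof has two parts. Security forces learner 2 to predict every sequence as well as any Boolean combination of two of her own possible outputs does. We then show that no algorithm can have this property, because such combinations can be used to build sequences that reveal their information later and later.

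**Notation.** Let $Q=[-1,1]^T$, with $\langle x,x'\rangle=\frac1T\sum_tx_tx'_t$ and $\|x\|_1=\frac1T\sum_t|x_t|$. Products and other functions of sequences are taken coordinatewise. A map $F:Q\to Q$ is *causal* if $F(h)_t$ depends only on the coordinates of $h$ before $t$.

A *gate* is the multilinear extension $g:[-1,1]^2\to[-1,1]$ of a function $\{\pm1\}^2\to\{\pm1\}$. A gate is affine and $1$-Lipschitz in each argument.

**Lemma 3.1.** *Suppose an isolated profile in $G^\star$ is $\varepsilon$-secure at horizon $T$, and let $\delta=12\varepsilon$. Then there is a causal $F:Q\to Q$ such that*
$$\big\langle h,\ g(F(h'),F(h''))\big\rangle\le\langle h,F(h)\rangle+\delta\quad\text{for all gates $g$ and all }h,h',h''\in Q.\tag{2}$$

*Proof.* For $k\in\{1,2,3\}$ and $f:\{\pm1\}^3\to\{\pm1\}$, consider the optimizer utility $u_0=\frac12c_k(f(a)-a_k)$. Under $y\otimes r$ its mean is at most $\frac12(|\mathbb Ec_k|-\mathbb Ec_k\,\mathbb Ea_k)$. This is at most the best deviation gain of the learner who guesses bit $k$. So $V_\varepsilon(u_0)\le\varepsilon$, and security gives, for every policy,
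$$\frac1T\sum_t\mathbb E\big[c_k^t\,(f(a^t)-a_k^t)\big]\le4\varepsilon.\tag{3}$$

Given $h^1,h^2,h^3\in Q$, let the optimizer draw all the bits $c^t_k$ independently, with means $h^k_t$. Let $F(h^3)$ be the sequence of means of $a_3^t$. The map $F$ is causal. Let $H^1$ and $H^2$ be the sequences of means of $a_1^t$ and $a_2^t$. They depend on $(h^1,h^2)$ but not on $h^3$.

The action $c^t$ is independent of $a^t$. By isolation, $a_3^t$ is independent of $(a_1^t,a_2^t)$. Applying (3) with $(k,f)=(2,a_3)$, $(1,g(a_2,a_3))$ and $(3,a_1)$ gives
$$\begin{aligned}
\langle h^2,F(h^3)\rangle&\le\langle h^2,H^2\rangle+4\varepsilon,\\
\langle h^1,g(H^2,F(h^3))\rangle&\le\langle h^1,H^1\rangle+4\varepsilon,\\
\langle h^3,H^1\rangle&\le\langle h^3,F(h^3)\rangle+4\varepsilon.
\end{aligned}$$
Write $g(x,F(h''))=\alpha+\beta x$ with $\alpha,\beta\in Q$, and fix $h^1=h$ and $h^2=h\beta$. Use the three inequalities with $h^3=h'$, $h^3=h''$ and $h^3=h$ respectively:
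$$\langle h,g(F(h'),F(h''))\rangle\le\langle h,g(H^2,F(h''))\rangle+4\varepsilon\le\langle h,H^1\rangle+8\varepsilon\le\langle h,F(h)\rangle+12\varepsilon.\qquad∎$$

**The outputs are almost closed under gates.** Fix a causal $F$ that satisfies (2). Let $R$ be the closed convex hull of $F(Q)$, and let $D(x)=\min_{r\in R}\|x-r\|_1$. The function $D$ is convex and $1$-Lipschitz, and it vanishes on $F(Q)$.

**Lemma 3.2.**

1. *For every gate $g$ and all $x,x'\in Q$, we have $D(g(x,x'))\le D(x)+D(x')+\delta$. Constant sequences in $Q$ have $D\le\delta$.*
2. *For every $h\in\{\pm1\}^T$, we have $\langle h,F(h)\rangle\ge1-D(h)-\delta$.*

*Proof.* Gates are affine in each argument, so (2) extends to $\langle h,g(r,r')\rangle\le\langle h,F(h)\rangle+\delta$ for all $r,r'\in R$. By the minimax theorem,
$$D(x)=\max_{h\in Q}\Big(\langle h,x\rangle-\max_{r\in R}\langle h,r\rangle\Big).$$
Since $F(h)\in R$, it follows that $D(g(r,r'))\le\delta$. The first claim follows because gates are $1$-Lipschitz in each argument. Constant gates and convexity handle the constant sequences.

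For part 2, take $g(r,r')=r$ with $r\in R$ nearest to $h$. Then $\langle h,r\rangle=1-D(h)$. ∎

**Codes and levels.** A *code* is a subgroup $X$ of $\{\pm1\}^T$ under coordinatewise multiplication. It is *$\tau$-close* if $D(h)\le\tau$ for all $h\in X$.

The *level* $\ell_t(X)$ is the latest position at which a word $h\in X$ with $h_t=-1$ can have its first $-1$. If there is no such word, the level is $0$. Informally, it is the time at which someone reading a word of $X$ from left to right can deduce its $t$-th bit. Enlarging a code does not decrease any level.

The next lemma is the main step. If $F$ predicts a bit of a codeword, then decoding the output of $F$ raises the level of that bit. The decoded code is $\tau$-close whatever code we start from, so errors do not accumulate.

**Lemma 3.3.** *For every $\tau>0$ there is $\delta_0>0$, depending only on $\tau$, such that the following holds when $\delta\le\delta_0$. For every code $X$ there is a $\tau$-close code $X'$ with $\ell_t(X')>\ell_t(X)$ for every $t$ that satisfies*
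$$\ell_t(X)\ge1\quad\text{and}\quad\mathbb E_{h\in X}[h_tF(h)_t]\ge0.98.\tag{4}$$

*Proof.* **Decoding.** For each character $\chi:X\to\{\pm1\}$ of the group $X$, let $\hat f_t(\chi)=\mathbb E_{h\in X}[F(h)_t\chi(h)]$. By Parseval's identity, $\sum_\chi\hat f_t(\chi)^2\le1$. Taking expectations over independent uniform words of $X$, define the sequences
$$s=\mathbb E_{h,h',h''}\big[F(h)F(h')F(h'')F(hh'h'')\big],\qquad r(h)=\mathbb E_{h'}\big[F(h')F(hh')\big]\quad(h\in X).$$
Expanding in characters gives
$$s_t=\sum_\chi\hat f_t(\chi)^4,\qquad r(h)_t=\sum_\chi\hat f_t(\chi)^2\chi(h).$$
If $s_t>0.8$, then a unique character $\chi_t$ has $\hat f_t(\chi_t)^2>0.8$. The other squares sum to less than $0.2$, so
$$\chi_t(h)\,r(h)_t>0.6\quad\text{for all }h\in X.\tag{5}$$
For a threshold $\theta\in[0.8,0.9]$ to be chosen below, put $\Phi(h)_t=\chi_t(h)$ if $s_t>\theta$, and $\Phi(h)_t=1$ otherwise. The map $\Phi$ is a homomorphism, so $X'=\Phi(X)$ is a code.

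**Levels increase.** Let $t$ satisfy (4). The character $h\mapsto h_t$ has coefficient at least $0.98$. Hence $s_t\ge0.98^4>0.9$, and $\Phi(h)_t=h_t$ for all $h\in X$.

Take $h\in X$ with $h_t=-1$ whose first $-1$ is at position $\ell=\ell_t(X)$. For $t'\le\ell$, causality gives $F(hh')_{t'}=F(h')_{t'}$ for every $h'$. So $r(h)_{t'}\ge0$, and by (5) and the definition of $\Phi$ we get $\Phi(h)_{t'}=1$. Thus $\Phi(h)$ has a $-1$ at position $t$ and none up to position $\ell$. Hence $\ell_t(X')>\ell$.

**The new code is close.** Read $+1$ as "true", and let
$$\mathrm{Amp}(x)=\mathrm{OR}(\mathrm{AND}(x,x),\mathrm{AND}(x,x)).$$
In the variable $p=(1+x)/2$ this is the increasing map $p\mapsto2p^2-p^4$. It lies below the diagonal on $(0,p^*)$ and above it on $(p^*,1)$, where $p^*=(\sqrt5-1)/2$. Put $x^*=2p^*-1\approx0.236$. The iterates $\mathrm{Amp}^k(x)$ converge to $\operatorname{sgn}(x-x^*)$, uniformly outside any neighborhood of $x^*$.

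In this proof we take $\operatorname{sgn}0=-1$. Choose $k=k(\tau)$ so that:

- $|\mathrm{Amp}^k(x)-\operatorname{sgn}x|\le\tau/4$ whenever $0.6\le|x|\le1$;
- $\mathbb E_\theta\,|\mathrm{Amp}^k(x^*\sigma/\theta)-\operatorname{sgn}(\sigma-\theta)|\le\tau/4$ for every $\sigma\in[0,1]$, where $\theta$ is uniform on $[0.8,0.9]$.

By averaging, we can fix $\theta$ with $\|\mathrm{Amp}^k(x^*s/\theta)-\operatorname{sgn}(s-\theta)\|_1\le\tau/4$. Define
$$\tilde\Phi(h)=\mathrm{OR}\big(-\mathrm{Amp}^k(x^*s/\theta),\ \mathrm{Amp}^k(r(h))\big).$$
We have $\mathrm{OR}(1,x)=1$ and $\mathrm{OR}(-1,x)=x$. Together with (5), this gives $\|\Phi(h)-\tilde\Phi(h)\|_1\le\tau/2$.

By Lemma 3.2(1) and convexity, $D(r(h))\le\delta$ and $D(s)\le3\delta$. The sequence $x^*s/\theta$ is a convex combination of $s$ and $0$, so it also has $D\le3\delta$. The same lemma gives $D(\mathrm{Amp}(x))+\delta\le4(D(x)+\delta)$. Hence $D(\tilde\Phi(h))\le6\cdot4^k\delta$. Taking $\delta_0=\tau/(12\cdot4^k)$ yields $D(\Phi(h))\le\tau$. ∎

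We cannot simply iterate this lemma, because each application may ruin the levels of a small fraction of the rounds. We get around this by letting codes compete in a zero-sum game.

**Theorem 3.4 (Non-manipulability does not compose).** *There is an absolute constant $\varepsilon_0>0$ such that no isolated profile in $G^\star$ is $\varepsilon_0$-secure at any horizon. Consequently, every isolated profile has*
$$\max\{\mathrm{Reg}_T,\mathrm{Man}_T\}>\varepsilon_0\quad\text{for every }T.$$
*In particular, no two isolated no-regret algorithms are jointly non-manipulable in $G^\star$.*

*Proof.* Let $\tau=1/4000$, $\delta=\min\{\tau,\delta_0(\tau)\}$ and $\varepsilon_0=\delta/12$. Suppose an $\varepsilon_0$-secure isolated profile exists, and take $F$ from Lemma 3.1.

The $\tau$-close codes form a finite set, which contains the trivial code. Consider the symmetric zero-sum game on this set with payoff
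$$\pi(X,Y)=\Pr_t[\ell_t(X)>\ell_t(Y)]-\Pr_t[\ell_t(X)<\ell_t(Y)],$$
where $t$ is a uniform round. This game has value $0$. So there is a distribution $\mu$ over $\tau$-close codes with
$$\mathbb E_{Y\sim\mu}\,\pi(X,Y)\le0\quad\text{for every $\tau$-close code }X.\tag{6}$$

Draw $Y,X_1,X_2$ independently from $\mu$, and form the code $X=\{\pm hh':h\in X_1,\ h'\in X_2\}$. It contains $X_1$, $X_2$ and the all-$(-1)$ word. Hence $\ell_t(X)\ge\max\{1,\ell_t(X_1),\ell_t(X_2)\}$ for all $t$.

By Lemma 3.2, every $h\in X$ has $D(h)\le2\tau+\delta$, and therefore $\langle h,F(h)\rangle\ge1-4\tau=0.999$. By Markov's inequality, (4) fails for at most a $1/20$ fraction of the rounds. Let $X'$ be the code that Lemma 3.3 gives for $X$.

By symmetry among the three samples, $\ell_t(Y)\le\max\{\ell_t(X_1),\ell_t(X_2)\}$ with probability at least $2/3$, for each $t$. So over the samples and a uniform $t$,
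$$\Pr[\ell_t(X')>\ell_t(Y)]\ge\tfrac23-\tfrac1{20}>\tfrac12 .$$
Thus $\mathbb E\,\pi(X',Y)>0$. But $X'$ is $\tau$-close and independent of $Y$, so this contradicts (6). The remaining claims follow from Lemma 2.4. ∎

The constant $\varepsilon_0$ is very small, and we have not tried to optimize it. The manipulating optimizer never looks at the learners' behavior. The same proof applies to three learners who each guess one bit.

A public seed, seen also by the optimizer, does not help the learners. Only $3\cdot2^8$ utilities appear in (3). For each of them and each seed, the optimizer's best payoff over the policies $(h^1,h^2,h^3)$ is nonnegative, because uniform bits earn $0$. So some value of the seed satisfies every instance of (3) for these policies, with $\varepsilon$ multiplied by $3\cdot2^8$. The proof then applies to that value of the seed.

## 4 Independent Learners Need Exponentially Many Rounds

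We now let the learners see all past actions. The plan is to make their joint action a forecast $p$ of a vector $v$ chosen by the optimizer. The optimizer is paid $\langle v-p,W(p)\rangle$, where $W$ is a vector field unknown to the learners.

A static optimizer is forecast accurately and earns almost nothing. A dynamic optimizer aligns $v$ with $W$ at the mean forecast. The learners can respond by randomizing their forecast, or by finding a singularity of $W$. A second term in the optimizer's payoff rewards it whenever they randomize independently, so they must search for the singularity.

**A hidden singularity.** We need a field whose singularity takes almost as many queries to find as there are forecasts.

**Lemma 4.1.** *There is an absolute constant $C\ge2$ with the following property. For all $0<\rho\le1/C$ and $k\ge C\log(1/\rho)$, there is a random pair $(w,z^*)$, consisting of a unit vector field $w$ on Euclidean $\mathbb R^k$ and a point $z^*\in\mathbb R^k$, such that:*

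1. *$\langle z,w(z)\rangle\le C$ for all $z$;*
2. *$\|w(z)-w(z')\|\le(C/\rho)\|z-z'\|$ for all $z,z'$ with $\|z-z^*\|>3\rho$;*
3. *any randomized algorithm that makes $T$ adaptive queries to $w$ queries a point within $3\rho$ of $z^*$ with probability at most $T(C\rho)^{k-3}$.*

The proof is in Appendix A.

In the game below, inner products and norms are normalized by the number of coordinates, so sign vectors have norm $1$. We write $\|\cdot\|$ for the Euclidean norm. We use Kashin's theorem [Kas77] in the following form. For every integer $J\ge2$ there is $\kappa=\kappa(J)\in(0,1]$ such that, whenever $J$ divides $d$, some subspace $E\subseteq\mathbb R^d$ of dimension $(1-1/J)d$ satisfies $\|x\|_1\ge\kappa\|x\|$ for all $x\in E$.

**The game.** Fix integers $n,J,b,M\ge2$, and put $d=nJb$ and $\Delta=1/(M-1)$. Let $K$ be the grid of $M$ equally spaced points from $-1$ to $1$. Every point of $[-1,1]$ is within $\Delta$ of $K$. Learner indices are taken modulo $n$.

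The optimizer's action is a pair $(v,s)$. For each $i\in[n]$ and $j\in[J]$, it specifies a block $v_{ij}\in\{\pm1\}^b$ and a sign $s_{ij}\in\{\pm1\}$. Write $v_i=(v_{i1},\dots,v_{iJ})$ and $\tilde s_{ij}=s_{ij}-\frac1J\sum_{j'}s_{ij'}$.

Learner $i$'s action has three parts:

- a forecast $p_i=(p_{i1},\dots,p_{iJ})\in K^{Jb}$ of $v_i$;
- an index $j_i\in[J]$;
- a forecast $g_i\in K^b$ of the single block $v_{i+1,j_i}$.

Her utility is $-\frac1{10}$ times the loss
$$\|v_i-p_i\|^2+\tilde s_{i,j_i}+\Delta^2\|v_{i+1,j_i}-g_i\|^2 .$$
The game is decoupled, and each learner has $JM^{(J+1)b}$ actions.

**The optimizer's utility.** Let $E$ be Kashin's subspace, of dimension $k=(1-1/J)d$, and let $P$ be the orthogonal projection onto $E$. Identify $E$ isometrically with $\mathbb R^k$, and draw $(w,z^*)$ from Lemma 4.1. For $p=(p_1,\dots,p_n)\in\mathbb R^d$, put
$$Z(p)=\frac{4C}{\kappa}Pp,\qquad W(p)=w(Z(p)),\qquad L=\frac{4C^2}{\kappa\rho},\qquad\lambda=\frac{L^2}{\kappa}.$$
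The optimizer's utility is $u_0=U/(2+6\lambda)\in[-1,1]$, where
$$U=\langle v-p,W(p)\rangle+\frac\lambda n\sum_{i=1}^n\Big(\|g_i-p_{i+1,j_i}\|^2+\tilde s_{i,j_i}\Big).$$

**Lemma 4.2 (Static play earns little).** *If $\varepsilon\le\Delta^4/10$ and $r$ is an $\varepsilon$-CCE of $G(y)$, then $\mathbb E_{y\otimes r}U\le2\Delta+13J\lambda\Delta^2$.*

*Proof.* Let $\bar v=\mathbb E_yv$. The game is decoupled, so each learner's expected loss is within $\Delta^4$ of that of her best action. Hence no rule for modifying her action reduces it by more than $\Delta^4$.

Consider three modifications separately. She can replace $p_i$ by a rounding of $\bar v_i$. She can replace $g_i$ by a rounding of $\bar v_{i+1,j_i}$. She can replace $j_i$ by an index $j$ with $\mathbb E_y\tilde s_{ij}\le0$, which changes the last term of her loss by at most $4\Delta^2$. These give
$$\mathbb E\|\bar v_i-p_i\|^2\le2\Delta^2,\qquad\mathbb E\|\bar v_{i+1,j_i}-g_i\|^2\le2\Delta^2,\qquad\mathbb E\,\tilde s_{i,j_i}\le5\Delta^2 .$$

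For every $j$ we have $\|\bar v_{i+1,j}-p_{i+1,j}\|^2\le J\|\bar v_{i+1}-p_{i+1}\|^2$. Hence $\mathbb E\|g_i-p_{i+1,j_i}\|^2\le(4+4J)\Delta^2$, and the second term of $U$ has mean at most $(9+4J)\lambda\Delta^2$.

Since $v$ is independent of $p$, the first term has mean $\mathbb E\langle\bar v-p,W(p)\rangle\le\mathbb E\|\bar v-p\|\le2\Delta$. ∎

**The dynamic optimizer.** Given the learners' product distribution, let $\bar p=\mathbb Ep$, and let $\nu_i$ be the distribution of $j_i$. The optimizer plays
$$v=\operatorname{sgn}W(\bar p),\qquad s_{ij}=\operatorname{sgn}(\nu_i(j)-1/J),$$
where signs are taken coordinatewise and ties are broken toward $+1$. This action depends on $w$ only through its value at the single point $Z(\bar p)$.

**Lemma 4.3 (Dynamic play earns a constant).** *Against every product distribution, this action has $\mathbb EU\ge-2$. If $\|Z(\bar p)-z^*\|>3\rho$, then $\mathbb EU\ge\kappa/2$.*

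*Proof.* Let $\sigma_{ij}^2=\mathbb E\|p_{ij}-\bar p_{ij}\|^2\le1$. The average of these numbers is $\sigma^2=\mathbb E\|p-\bar p\|^2$. Learners $i$ and $i+1$ are distinct and sample independently, so
$$\mathbb E\|g_i-p_{i+1,j_i}\|^2\ge\sum_j\nu_i(j)\sigma^2_{i+1,j}.$$
Also $\mathbb E\,\tilde s_{i,j_i}=\sum_j|\nu_i(j)-1/J|$. The sum of these two expectations is at least $\frac1J\sum_j\sigma_{i+1,j}^2$. So the second term of $U$ has mean at least $\lambda\sigma^2$. The first term is always at least $-2$, which proves the first claim.

Since $W(\bar p)$ is a unit vector of $E$, we have $\langle v,W(\bar p)\rangle=\|W(\bar p)\|_1\ge\kappa$. Lemma 4.1(1) gives $\langle p,W(p)\rangle=\langle Pp,W(p)\rangle\le\kappa/4$. If $\|Z(\bar p)-z^*\|>3\rho$, then Lemma 4.1(2) gives $\|W(p)-W(\bar p)\|\le L\|p-\bar p\|$ for all $p$. Therefore
$$\mathbb EU\ge\frac{3\kappa}4-L\sigma+\lambda\sigma^2\ge\frac{3\kappa}4-\frac{L^2}{4\lambda}=\frac\kappa2.\qquad∎$$

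**Theorem 4.4 (Round complexity of independent learners).** *For every $\eta\in(0,1)$ there are $\varepsilon>0$ and $m_0$ such that the following holds for all $n\ge2$ and $m\ge m_0$. There is a decoupled game with $n$ learners, each with $m$ actions, in which no independent profile is $\varepsilon$-secure at any horizon*
$$T\le|A|^{1-\eta}.$$
*In particular, every independent profile has $\max\{\mathrm{Reg}_T,\mathrm{Man}_T\}>\varepsilon$ for all $T\le m^{(1-\eta)n}$.*

By (1), the exponent of $|A|$ cannot be raised above $1$. We claim this tightness for security only, not for $\mathrm{Man}_T$.

*Proof.* **Parameters.** Fix an integer $J>5/\eta$, which fixes $\kappa$. We have $\lambda=O_J(\rho^{-2})$. So for each $\rho$ we can choose $M=O_J(1/\rho)$ with
$$2\Delta+13J\lambda\Delta^2\le\kappa/8.$$
Since $(1-\eta)(1+3/J)<1-2/J$, we can then fix $\rho\le1/C$ so small that
$$(C\rho)^{-(1-2/J)}\ge\frac{12}\kappa\big(8M^{1+3/J}\big)^{1-\eta}.\tag{7}$$
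Let $\varepsilon=\min\{\Delta^4/10,\ \kappa/(16(2+6\lambda))\}$. All of these numbers depend only on $\eta$.

Given $m$, let $b$ be the largest integer with $JM^{(J+1)b}\le m$. Duplicate actions until each learner has exactly $m$. If $m_0$ is large enough, then $b\ge J$ and $k\ge C\log(1/\rho)$, so Lemma 4.1 applies. Moreover $k-3\ge(1-2/J)d$, and
$$|A|\le2^{d+nJ}\big(JM^{(J+1)(b+1)}\big)^n\le\big(8M^{1+3/J}\big)^d .$$
Raising (7) to the power $d$ shows that $T(C\rho)^{k-3}\le\kappa/12$ whenever $T\le|A|^{1-\eta}$.

**The manipulation.** The learners' utilities do not depend on $w$. So running any independent profile against the dynamic optimizer is a randomized algorithm that makes $T$ queries to $w$. By Lemma 4.1(3), the probability that some query is within $3\rho$ of $z^*$ is at most $\kappa/12$.

By Lemma 4.3, the expected average of $U$ is at least $\kappa/2-3\cdot\kappa/12=\kappa/4$. Fix a realization of $w$ for which this bound holds. Lemma 4.2 gives $(2+6\lambda)V_\varepsilon(u_0)\le\kappa/8$. So the optimizer exceeds $V_\varepsilon(u_0)$ by at least $\kappa/(8(2+6\lambda))>\varepsilon$. The last claim follows from Lemma 2.4. ∎

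**A consequence for calibration.** On the Euclidean unit ball, randomized forecasters reach calibration error $\varepsilon$ in $\exp(O(1/\varepsilon))$ rounds in every dimension [FM26]. Deterministic forecasters need exponentially many rounds in the dimension, even to pass vector-valued Lipschitz tests.

**Corollary 4.5.** *There is an absolute constant $C'$ such that the following holds for $L\ge C'$, $k\ge C'\log L$ and $T\le(L/C')^{k-3}$. For every deterministic forecaster on the unit ball of $\mathbb R^k$, there are outcomes $v^t$ in the ball and an $L$-Lipschitz map $f$ of the ball into itself such that the forecasts $p^t$ satisfy*
$$\frac1T\sum_t\langle v^t-p^t,f(p^t)\rangle\ge\frac34 .$$

*Proof.* Take $\rho=4C^2/L$ and play $v^t=w(4Cp^t)$. By Lemma 4.1(3), for some realization no point $4Cp^t$ is within $3\rho$ of $z^*$. Then $p^t\mapsto v^t$ is $L$-Lipschitz. Extend this map by Kirszbraun's theorem and project onto the ball to obtain $f$. Each term of the sum is at least $3/4$ by Lemma 4.1(1). ∎

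## 5 A Shared Secret Removes Both Barriers

We now let isolated learners share one random draw per round, which the optimizer does not see before it moves.

Say that a decoupled game has *dimension at most $d_G$* if there is a map $\psi:A_0\to[-1,1]^{d_G}$ such that every $u_i(c,a_i)$ is an affine function of $\psi(c)$ that is $1$-Lipschitz in $\ell_\infty$. Listing all payoff vectors gives $d_G\le\sum_{i\ge1}|A_i|$. In the games of Theorem 4.4 we can take $\psi(v,s)=(v,s)$, because sign vectors have constant norm. There $d_G=\log_2|A_0|$.

**The forecaster.** Given outcomes $\psi^1,\psi^2,\dots\in[-1,1]^{d_G}$, the forecaster of [FM26] works as follows. After round $s$ it stores the average $p_s$ of the outcomes $\psi^{s'}$ with $s'\le s$, using weights proportional to $1/(2(s-s')+1)$. In round $t\ge2$ its forecast distribution $\mu_t$ picks $p_s$, for $s<t$, with probability proportional to $1/(2(t-s)-1)$. Its first forecast is arbitrary.

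Fishelson and Mohri prove that, for every outcome sequence and every $T\ge2$,
$$\frac1T\sum_p\Big\|\sum_t\mu_t(p)(\psi^t-p)\Big\|_\infty\le\gamma_T,\qquad\text{where }\gamma_T=C''\,\frac{\log(2d_G)}{\log T}\tag{8}$$
and $C''$ is an absolute constant.

**The algorithm.** The learners run this forecaster on $\psi^t=\psi(c^t)$, with the index $s$ as their shared draw. The first forecast is $\psi(c)$ for some fixed $c$. Each learner responds to the payoff vector that the forecast predicts for her. Payoffs are affine in $\psi$, so this vector is a fixed weighted average of her own past payoff vectors. She needs no other observations.

**Theorem 5.1.** *In every decoupled game, isolated learners who share one secret draw per round can achieve each of the following.*

1. *They are $\varepsilon$-secure at every horizon $T\ge(2d_G)^{O(1/\varepsilon^2)}$. This threshold is at most $(nm)^{O(1/\varepsilon^2)}$ when each learner has at most $m\ge2$ actions. It is $(\log|A|)^{O(1/\varepsilon^2)}$ in the games of Theorem 4.4.*
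2. *They have $\max\{\mathrm{Reg}_T,\mathrm{Man}_T\}=O_G(1/\sqrt{\log T})$.*

*Proof.* Let $r(p)$ be the learners' product response to the forecast $p$, and extend $\psi$ linearly to $\Delta(A_0)$. The shared draw is independent of $c^t$ given the past. So the expected empirical distribution of play is the expectation of
$$\frac1T\sum_t\sum_p\mu_t(p)\,e_{c^t}\otimes r(p)=\sum_p\pi_p\;y_p\otimes r(p).$$
Here $e_c$ is the point mass on $c$, $\pi_p=\frac1T\sum_t\mu_t(p)$, and $y_p$ is the average of the $e_{c^t}$ with weights proportional to $\mu_t(p)$. Inequality (8) says that $\sum_p\pi_p\|\psi(y_p)-p\|_\infty\le\gamma_T$.

For part 1, let the learners best respond. Then $r(p)$ is an $\varepsilon$-CCE of $G(y_p)$ unless $\|\psi(y_p)-p\|_\infty>\varepsilon/2$. The exceptional forecasts have total weight at most $2\gamma_T/\varepsilon$. So the optimizer earns at most $V_\varepsilon(u_0)+4\gamma_T/\varepsilon$, and it suffices that $\gamma_T\le\varepsilon^2/4$.

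For part 2, let each learner play each action with probability proportional to $e^{\theta x}$, where $x$ is its predicted payoff and $\theta=\gamma_T^{-1/2}$. Then $\mathrm{Reg}_T\le2\gamma_T+\max_i\log|A_i|/\theta$, and $r$ is $O_G(\theta)$-Lipschitz. Let $B(y)$ be the mean of $u_0$ under $y\otimes r(\psi(y))$. By the decomposition above, every policy earns at most $\max_yB(y)+O_G(\theta\gamma_T)$.

Now fix a static policy $y$. Let $f(p)$ be a vector of $\ell_1$ norm $1$ with $(\psi(y)-p)\cdot f(p)=\|\psi(y)-p\|_\infty$. Since $c^t$ is independent of $\mu_t$,
$$\mathbb E\,\frac1T\sum_{t,p}\mu_t(p)\|\psi(y)-p\|_\infty=\mathbb E\,\frac1T\sum_{t,p}\mu_t(p)\,(\psi^t-p)\cdot f(p)\le\gamma_T .$$
So this static policy earns at least $B(y)-O_G(\theta\gamma_T)$. Hence $\mathrm{Man}_T=O_G(\theta\gamma_T)$. ∎

This theorem covers decoupled games only. We leave open whether own payoffs and a shared secret suffice when the learners also affect one another.

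## A Appendix: Proof of Lemma 4.1

We build a random braid with one loose end, and a field that is singular only near that end. All $O(\cdot)$ constants are absolute, and $\rho$ is below a small absolute constant. The constant $C$ is chosen last. The notation of this appendix is independent of the main text.

### A.1 Strands

Write $\mathbb R^k=\mathbb R^3\times\mathbb R^D$ with $D=k-3$, and let $e$ be the first basis vector. Let $B\subset\mathbb R^D$ be a unit ball whose center has norm $3$. Let $K$ be a large absolute constant, fixed in Lemma A.2, and put $\sigma=72(K+4)\rho$.

The *ports* are $x_0=0$ and a maximal $\sigma$-separated set $x_1,\dots,x_N$ in $B$. Balls of radius $\sigma$ around $x_1,\dots,x_N$ cover $B$, so $N\ge\sigma^{-D}$. Any two ports are at distance between $\sigma$ and $4$.

The *strand* with source $j\in\{0,\dots,N\}$, waypoint $\omega\in B$ and sink $l\in\{1,\dots,N\}$ is the curve
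$$\phi\mapsto\big(2,\ 1+\sin\phi,\ 1-\cos\phi;\ y(\phi)\big),\qquad\phi\in[0,2\pi],$$
where
$$y(\phi)=(1-\beta)x+\beta\omega,\qquad\beta=\sin^2(\phi/2),\qquad x=\begin{cases}x_j&\phi\le\pi,\\ x_l&\phi>\pi.\end{cases}$$
The function $y$ is $2$-Lipschitz. Two strands are *compatible* if $\|y(\phi)-y'(\phi)\|>K\rho$ for all $\phi$. Compatible strands have different sources and different sinks.

**Lemma A.1 (No blocking).** *Take any set of pairwise compatible strands, an unused source and an unused sink. For at least half of the waypoints $\omega\in B$, measured by volume, the new strand is compatible with all the old ones.*

*Proof.* Let $\omega$ be uniform in $B$. Take a grid of at most $8/\rho$ angles with spacing at most $\rho$. If the new strand is incompatible with an old one, then at some grid angle
$$\|(1-\beta)(x-x')+\beta(\omega-\omega')\|\le(K+4)\rho=\sigma/72.\tag{9}$$
Here $x\ne x'$ are the ports of the two strands at that angle, and $\omega'$ is the old strand's waypoint.

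Fix a grid angle. Inequality (9) implies $\|x-x'\|\le\sigma/72+6\beta$, and hence $\sigma\le\|x-x'\|\le12\beta$. By volume packing, at most $(1+24\beta/\sigma)^D\le(36\beta/\sigma)^D$ old strands have such a port $x'$.

For each of them, (9) confines $\omega$ to a ball of radius $\sigma/(72\beta)$. So the probability of a conflict at this angle is at most $2^{-D}$. The total probability is at most $(8/\rho)2^{-D}$, which is at most $1/2$ because $k\ge C\log(1/\rho)$. ∎

A *configuration* is a set of $N$ pairwise compatible strands, one of which has source $0$. For each sink, draw a uniform source and a uniform waypoint independently, and condition on obtaining a configuration. This event has positive probability by Lemma A.1.

Exactly one index $j\ge1$ is not a source. We set $z^*=(2,1,0;x_j)$.

### A.2 The curve

The *lead-in* is the curve on $\phi\in(-\infty,0]$ given by
$$(1+\phi+\tfrac\pi2,\ 0,\ 0;\ 0)\ \text{ for }\phi\le-\tfrac\pi2,\qquad(1+\cos\phi,\ 1+\sin\phi,\ 0;\ 0)\ \text{ for }-\tfrac\pi2\le\phi\le0 .$$
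Let $\Gamma$ be the union of the lead-in and the strands. Continue the lead-in by the strand with source $0$. Continue each strand with sink $l$ by the strand with source $l$, if there is one.

The velocity at every such junction is $(0,1,0;0)$. So $\Gamma$ consists of closed loops and one half-infinite curve, and its only endpoint is $z^*$. These curves have speed between $1$ and $3$, and their velocity is $O(1)$-Lipschitz. Their unit tangent $\tau$ satisfies $\langle\tau,e\rangle\ge0$.

**Lemma A.2 (Nearby points lie on a short arc).** *Let $K$ be a large enough absolute constant. If $x,x'\in\Gamma$ are at distance $d\le6\rho$, then they are joined by an arc of $\Gamma$ of parameter length $O(d)$.*

*Proof.* Suppose first that both points lie on strands. Their angles $\phi,\phi'$ differ by $O(d)$ modulo $2\pi$. If $|\phi-\phi'|=O(d)$, the two strands are within $O(\rho)$ of each other at a common angle. For large $K$ they are then the same strand.

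Otherwise one point is within parameter distance $O(d)$ of the end of its strand, and the other is that close to the start of its strand. The corresponding ports are within $O(\rho)<\sigma$ of each other, so they are equal. The two strands are then consecutive.

Suppose next that $x$ lies on the lead-in and $x'$ on a strand. The $\mathbb R^D$-part of $x'$ has norm at most $d$, whereas points of $B$ have norm at least $2$. So $x'$ is on the first half of the strand with source $0$, with $\beta\le d/2$, and hence $\phi'\le\pi/2$. Comparing second coordinates gives $\phi\ge-\pi/2$ and $\sin\phi'+|\sin\phi|\le d$. Thus $\phi'-\phi=O(d)$.

Finally, along the lead-in the sum of the first two coordinates grows at rate at least $1$. This handles two points of the lead-in. ∎

It follows that $\tau(x)$ is well defined for $x\in\Gamma$, and that a ball of radius $3\rho$ meets at most two strands. Let $\Pi_x$ be the orthogonal projection onto $\tau(x)^\perp$. For $x,x'\in\Gamma$ at distance $d\le6\rho$, the lemma also gives
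$$\|\tau(x)-\tau(x')\|=O(d),\qquad\|\Pi_x(x'-x)\|=O(d^2).\tag{10}$$

### A.3 The field

For $\xi\in e^\perp$, define the unit vector
$$\Psi(\xi)=\cos(\pi\|\xi\|)\,e-\sin(\pi\|\xi\|)\,\frac{\xi}{\|\xi\|}\quad\text{if }\|\xi\|\le1,\qquad\Psi(\xi)=-e\quad\text{if }\|\xi\|\ge1,$$
with $\Psi(0)=e$. The map $\Psi$ is $O(1)$-Lipschitz.

Let $R_x$ be the reflection in the hyperplane orthogonal to $\tau(x)+e$. It sends $\tau(x)$ to $-e$, and therefore sends $\tau(x)^\perp$ to $e^\perp$. Since $\|\tau(x)+e\|\ge\sqrt2$, it is an $O(1)$-Lipschitz function of $\tau(x)$.

Write $z=z_1e+z_\perp$ with $z_\perp\in e^\perp$. We define $w$ on two overlapping half-spaces.

- **For $z_1\ge0$.** If $\operatorname{dist}(z,\Gamma)\ge\rho$, put $w(z)=-e$. Otherwise let $x$ be the lexicographically first nearest point of $\Gamma$, and put $w(z)=\Psi(R_x\Pi_x(z-x)/\rho)$.
- **For $z_1\le1/2$.** Put $w(z)=\Psi\big(\alpha(z_1)\,z_\perp/\max\{\rho,\|z_\perp\|\}\big)$, where $\alpha(t)=\min\{1,\max\{0,1+t\}\}$.

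Below height $z_1=1$, the curve $\Gamma$ is just the $e$-axis. So both rules give $\Psi(z_\perp/\rho)$ on the overlap.

**Proof of property 1.** If $z_1\le-1$, then $w(z)=e$ and $\langle z,w(z)\rangle<0$. If $-1\le z_1\le1/2$, the $e^\perp$-part of $w(z)$ is a nonpositive multiple of $z_\perp$, so $\langle z,w(z)\rangle\le1$. If $z_1\ge1/2$, then either $w(z)=-e$ and the inner product is negative, or $z$ is within $\rho$ of $\Gamma$ and $\|z\|=O(1)$.

**Proof of property 2.** The field has unit length, so we may assume $\|z-z'\|\le\rho$. Then both points lie in one of the two half-spaces. The second rule is $O(1/\rho)$-Lipschitz, so suppose that both first coordinates are nonnegative.

If both points are at distance at least $\rho$ from $\Gamma$, then $w(z)=w(z')$. Otherwise both are within $2\rho$ of $\Gamma$, and their chosen nearest points $x,x'$ are at distance $d\le5\rho$.

Since $\|z-z^*\|>3\rho$, neither $x$ nor $x'$ is the endpoint $z^*$. Hence $z-x\perp\tau(x)$ and $w(z)=\Psi(R_x(z-x)/\rho)$, and the same holds for $z'$. By (10),
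$$d^2=\langle x-x',z-z'\rangle-\langle x-x',z-x\rangle+\langle x-x',z'-x'\rangle\le d\|z-z'\|+O(\rho d^2).$$
So $d\le2\|z-z'\|$. It follows that
$$\|R_x(z-x)-R_{x'}(z'-x')\|\le\|z-z'\|+d+O(\rho d)=O(\|z-z'\|),$$
which proves property 2.

### A.4 The loose end is hard to find

We prove property 3. By fixing its coins, we may assume that the algorithm is deterministic. Say that a run *succeeds* if it queries a point within $3\rho$ of $z^*$.

Draw a configuration $\mathcal Z$. Choose $l$ uniformly among the $N-1$ sinks whose strands do not have source $0$. Delete the strand with sink $l$ and redraw it from its conditional distribution given the other strands. Call the result $\mathcal Z'$. The pairs $(\mathcal Z,l)$ and $(\mathcal Z',l)$ have the same distribution.

After the deletion, two sources are unused. One is the source of the deleted strand, and the other is the port at the loose end of $\mathcal Z$. The new strand is uniform among the compatible pairs of a source and a waypoint. By Lemma A.1, each of the two sources has probability at least $1/3$. So given $(\mathcal Z,l)$, the new strand starts at the loose end of $\mathcal Z$ with probability at least $1/3$.

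Say that a run *touches* if it queries a point within $3\rho$ of the strand with sink $l$ in its own configuration. Each query is within $3\rho$ of at most two strands, and $l$ is uniform given the configuration. So each of the runs on $\mathcal Z$ and $\mathcal Z'$ touches with probability at most $2T/(N-1)$.

The two fields agree at all points farther than $3\rho$ from both the deleted strand and the new one. Hence, if neither run touches, induction on the queries shows that the two runs are identical.

Now suppose that the run on $\mathcal Z$ succeeds and that the new strand starts at the loose end of $\mathcal Z$. Then one of the runs touches. Indeed, if neither did, the runs would be identical, and the successful query would be within $3\rho$ of the new strand. Therefore
$$\tfrac13\Pr[\text{success}]\le\frac{4T}{N-1}.$$
This gives $\Pr[\text{success}]\le24\,T\sigma^D\le T(C\rho)^{k-3}$ for a large enough absolute constant $C$. ∎
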